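\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\KS}{\mathcal{P}^{\mathrm{KS}}}
\newcommand{\PL}{\mathcal{P}^{\mathrm{pl}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
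\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Twisted holography for the large $N$ vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Costello--Gaiotto duality between the large $N$ vertex algebra of $\mathcal N=4$ super Yang--Mills theory and the B-model on the deformed conifold, in the form of an isomorphism of boundary algebras. We first construct the tree-level boundary algebra of Kodaira--Spencer theory, with all its nonlinear terms and to all orders in the backreaction. An explicit dictionary identifies it with the planar vertex Poisson algebra of the gauge theory. We then show that at nonzero flux its only deformation quantization preserving the global symmetries is the large $N$ vertex algebra, up to a redefinition of the string coupling. As an application, we identify the Coulomb branch vacua with multi-center Calabi--Yau geometries.
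\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove the twisted holography conjecture of K. Costello and D. Gaiotto \cite{CG} as an isomorphism of boundary algebras. The conjecture relates two objects. One is the large $N$ limit of the vertex algebra attached in \cite{Beem} to $4d$ $\mathcal N=4$ super Yang--Mills theory, a gauged system of matrix fields $Z_1,Z_2,b,c$. The other is the B-model, or Kodaira--Spencer theory \cite{BCOV}, on the deformed conifold $SL_2(\C)$.

K. Zeng \cite{Zeng} gave a rigorous definition of the first object by means of the Deligne category. Let each Wick contraction carry a factor $\hbar$, and put
\[
\tau=\hbar\Tr,\qquad \lambda=\hbar N,\qquad d=\hbar^2 .
\]
The BRST cohomology is then a vertex algebra $\mathcal V$ over $\C[\lambda,d]$. At $d=0$ it becomes a vertex Poisson algebra $\PL$, the planar algebra of \cite{GLSZ,Zeng}. Its bracket is nonlinear: brackets of single traces contain products of arbitrarily many traces. These products contribute to the planar $n$-point functions.

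Costello and Gaiotto matched the single-trace spectrum and the global symmetry algebra with their bulk counterparts, and deduced that the tree-level two- and three-point functions agree. Methods for computing bulk OPE coefficients were developed in \cite{CP,ZengKK}, and an earlier proposal for the dual theory appears in \cite{BR}. To our knowledge, the full nonlinear algebras have not been identified before, even at tree level.

We use the Kaluza--Klein formulation of the bulk theory from \cite{ZengKK}. The theory lives on $\C\times(\C^2\setminus0)$, in the background sourced by branes of total flux $\lambda$ along $\C\times0$. Its boundary fields are the multipole moments of the bulk fields around the branes. We denote them by $A[h],B[h],C[h],D[h]$, where $h$ is a polynomial on $\C^2$. Summing the tree diagrams gives a bracket on these fields. We prove that it defines a vertex Poisson algebra $\KS$ over $\C[\lambda]$. The construction makes no reference to matrices. Our main result is the following.

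\begin{theorem}\label{thm:planar}
There is a unique isomorphism $\Phi:\KS\to\PL$ of vertex Poisson algebras over $\C[\lambda]$ such that
\[
\Phi(A[h])=\tau(h(Z)),\qquad \Phi(B[h])=\tau(b\,h(Z)),\qquad \Phi(C[h])=\tau(\pa c\,h(Z))
\]
for all $h\in\C[x_1,x_2]$. Here $h(Z)$ is symmetrically ordered.
\end{theorem}

So the whole planar OPE, which determines every planar correlation function on the sphere, is that of classical Kodaira--Spencer theory. The displayed dictionary has no multi-trace corrections. It also holds at $\lambda=0$, where the geometry is flat and all two-point functions vanish.

Our second result concerns all orders in $1/N$. A nonzero flux can be scaled to $\lambda=1$, and then $d=N^{-2}$.

\begin{theorem}\label{thm:quantum}
The large $N$ vertex algebra $\mathcal V$ is a deformation quantization of $\KS$. Every formal quantization of $\KS|_{\lambda=1}$ that preserves conformal weight, ghost number and the $SL_2$ rotating $\C^2$ is isomorphic to the $d$-adic completion of $\mathcal V|_{\lambda=1}$, after a substitution $d\mapsto d+O(d^2)$.
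\end{theorem}

We do not construct the loop diagrams of the six-dimensional theory. Theorem \ref{thm:quantum} says that its boundary algebra can be quantized, and that every quantization scheme with these symmetries gives the large $N$ vertex algebra. Proving an all-order duality through uniqueness of quantization is an idea from Costello's work on M2 branes \cite{Cos}; see also \cite{CL}. Bootstrap computations in low weight \cite{BM} had indicated that $\mathcal V$ has only one parameter.

In section \ref{sec:KS} we construct $\KS$ and compute a few of its brackets. Section \ref{sec:wedge} explains how the nonlinear terms of a bracket are controlled by its global symmetry algebra when the two-point functions are nondegenerate. In section \ref{sec:gauge} we carry out the corresponding computations in the gauge theory. Section \ref{sec:dual} contains the proofs of the two theorems. There we also show that $\Phi$ sends the Coulomb branch vacua to the multi-center geometries proposed by Budzik and Gaiotto \cite{BG}.

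\section{Preliminaries}

\subsection{Vertex Poisson algebras}

All algebras are superalgebras. Our vertex Poisson algebras are graded by conformal weight and are free as differential algebras. The module of generators is $U=\bigoplus_{\Delta\in\frac12\Z_{>0}}U_\Delta$, with each $U_\Delta$ free of finite rank over the base ring. Let $w_i$ be a homogeneous basis of $U$.

A \emph{test function} $\eta=(\eta^i)$ is a finitely supported family in an auxiliary differential algebra, such that $\eta\cdot w=\sum\eta^iw_i$ is even. This convention takes care of the Koszul signs. We write $\int$ for the class modulo total derivatives. The brackets of the generators are encoded by
\[
(H\eta)_j=\sum_i\sum_{k\ge0}\frac{\pa^k\eta^i}{k!}\,w_{i\,(k)}w_j,\qquad \pi(\eta,\xi)=\int\xi\cdot H\eta .
\]
Let $\delta_\zeta$ be the derivation that commutes with $\pa$, kills test functions, and sends $w$ to $H\zeta$. By \cite[Theorem 1.15]{BDSK}, an operator $H$ defines a vertex Poisson algebra if and only if $\pi$ is skew-symmetric and
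\begin{equation}\label{eq:jacobi}
\delta_\zeta\pi(\eta,\xi)+\delta_\eta\pi(\xi,\zeta)+\delta_\xi\pi(\zeta,\eta)=0 .
\end{equation}
We denote by $H_k$ and $\pi_k$ the parts of polynomial degree $k$ in $w$. The \emph{two-point function} of elements $u,v$ of weights $\Delta,\Delta'$ is the constant $u_{(\Delta+\Delta'-1)}v$, understood as zero if $\Delta+\Delta'\notin\Z$.

\begin{definition}
The algebra is \emph{nondegenerate} if $U$ can be chosen so that the two-point function vanishes between different $U_\Delta$ and is a perfect pairing on each $U_\Delta$.
\end{definition}

\subsection{The Lie superalgebra of the B-model}

On a threefold with volume form $\Omega$, define the vector field $\curl\alpha$ of a $1$-form $\alpha$ by $\iota_{\curl\alpha}\Omega=\dd\alpha$. The gauge symmetries of Kodaira--Spencer theory \cite{CG,CP} form the Lie superalgebra
\[
\mathfrak L=\mathcal O\,e_-\oplus\curl\Omega^1\oplus\mathcal O\,e_+ ,
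\]
where $e_\pm$ is odd of ghost number $\pm1$. The nonzero brackets are the commutator of vector fields and
\[
[\xi,ge_\pm]=\xi(g)e_\pm,\qquad [ge_-,he_+]=\curl(h\,\dd g).
\]
A functional $I$ on $3$-forms that kills exact forms defines a supersymmetric pairing
\begin{equation}\label{eq:pairing}
(\curl\alpha\,|\curl\alpha')=I(\alpha\wedge\dd\alpha'),\qquad (ge_-\,|\,he_+)=I(gh\,\Omega).
\end{equation}
Divergence-free vector fields satisfy $[\eta,\zeta]=\curl(\iota_\eta\iota_\zeta\Omega)$. Hence
\[
(\xi\,|\,[\eta,\zeta])=I\big((\iota_\xi\iota_\eta\iota_\zeta\Omega)\,\Omega\big),\qquad (\xi\,|\,[ge_-,he_+])=I(h\,\xi(g)\,\Omega).
\]
These formulas show that the pairing is invariant. They also show that any divergence-free vector field, whether or not it is a curl, acts on $\mathfrak L$ by a skew derivation.

\subsection{The deformed conifold}

Let $X=\{x_2u_1-x_1u_2=1\}\cong SL_2$, with an invariant volume form. The \emph{conformal} $\fsl_2$ mixes $x$ with $u$, and the \emph{flavor} $\fsl_2$ acts on the index. They contain, respectively,
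\[
\mathsf L=x_1\pa_{u_1}+x_2\pa_{u_2}\qquad\text{and}\qquad \mathsf R=x_1\pa_{x_2}+u_1\pa_{u_2},\quad \mathsf R'=x_2\pa_{x_1}+u_2\pa_{u_1}.
\]
Let $\fa=\fa^{-1}\oplus\fa^0\oplus\fa^1$ be the algebra $\mathfrak L$ of regular fields on $X$, with $I$ the integral over $SU(2)$. We write $(j,j')$ for the irreducible module of conformal spin $j$ and flavor spin $j'$.

\begin{lemma}\label{lem:a}
The pairing on $\fa$ is nondegenerate. We have
\[
\fa^{\pm1}\cong\bigoplus_{m\ge0}\sO_m,\qquad \fa^0=\bigoplus_{n\ge2}\sA_n\oplus\bigoplus_{m\ge0}\sD_m,
\]
where $\sO_m=(\frac m2,\frac m2)$, $\sA_n=(\frac n2-1,\frac n2)$ and $\sD_m=(\frac m2+1,\frac m2)$. The Lie algebra $\fa^0$ is generated by $\sA_3$.
\end{lemma}

\begin{proof}
Regular forms on $X$ are the $SU(2)$-finite forms on $S^3$. So the wedge pairing on them is nondegenerate, and therefore so is \eqref{eq:pairing}.

The Peter--Weyl theorem gives $\mathcal O(X)=\bigoplus\sO_m$, and the vector fields are $\mathcal O(X)\otimes(0,1)$. Since $H^2(X)=0$, the curls are exactly the divergence-free fields. Since $H^3(X)=\C$, the divergence maps onto $\bigoplus_{m>0}\sO_m$. This gives the decomposition. The summands $\sA_n$ and $\sD_m$ are generated by $x_1^{n-2}\mathsf R$ and $x_1^m\mathsf L$.

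The subalgebra generated by $\sA_3$ is a sum of some of these summands. For $n\ge3$, consider $[x_1\mathsf R,x_2^{n-2}\mathsf R']\in[\sA_3,\sA_n]$. It commutes with $\mathsf L$ and has conformal spin $\frac{n-1}2$, so it lies in $\sA_{n+1}\oplus\sD_{n-3}$. It sends $x_1$ to $(n-1)x_1^2x_2^{n-2}$. The $\mathsf L$-invariants of $\sD_{n-3}$ have the form $g(x)\mathsf L$ and kill $x_1$. So its $\sA_{n+1}$ component is nonzero, and the subalgebra contains every $\sA_n$ with $n\ge3$.

Next, $[x_1^m\mathsf L,u_1\mathsf R]=x_1^{m+1}\mathsf R$, so $[\sD_m,\sA_3]$ contains $\sA_{m+3}$. Also $[\sA_2,\sA_3]=\sA_3$. By invariance, $[\sA_3,\sA_{m+3}]$ pairs nontrivially with $\sD_m$, and $[\sA_3,\sA_3]$ pairs nontrivially with $\sA_2$. Hence the subalgebra contains these summands too.
\end{proof}

\section{The boundary algebra of Kodaira--Spencer theory}\label{sec:KS}

\subsection{Fields}

We use the algebraic model of the Dolbeault complex of $\C^2\setminus0$ from \cite{FHK}; compare \cite{ZengKK}. Put $\langle x,y\rangle=x_1y_2-x_2y_1$ and
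\[
\mathcal S^0=\C[x_1,x_2,y_1,y_2]/(\langle x,y\rangle-1),\qquad \mathcal S^1=\mathcal S^0\,\omega .
\]
Here $y$ stands for $(-\bar x_2,\bar x_1)/|x|^2$ and $\omega$ for the Bochner--Martinelli form. The operator $\dbar:\mathcal S^0\to\mathcal S^1$ and the holomorphic derivatives $\pa_v$, $v\in\C^2$, are the commuting derivations
\[
\dbar x=0,\quad \dbar y=x\,\omega,\qquad \pa_vx=v,\quad \pa_vy=-\langle v,y\rangle y,\quad \pa_v\omega=-2\langle v,y\rangle\omega .
\]
By the Peter--Weyl theorem,
\begin{equation}\label{eq:hodge}
\ker\dbar=\C[x],\qquad \mathcal S^1=\mathcal H\oplus\dbar\mathcal S^0,\qquad\text{where }\mathcal H=\C[y]\,\omega .
\end{equation}
Both summands are stable under $\pa_v$. Let $\oint:\mathcal S^1\to\C$ take the coefficient of $\omega$ in the $\mathcal H$ component. It kills the images of $\dbar$ and $\pa_v$, and $\oint h\omega=h(0)$ for $h\in\C[x]$. Since $\pa_v^n\omega=(-1)^n(n+1)!\langle v,y\rangle^n\omega$, integration by parts gives
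\begin{equation}\label{eq:moment}
\oint h\,\langle v,y\rangle^n\omega=\frac{h_n(v)}{n+1},
\end{equation}
where $h_n$ is the degree $n$ part of $h$. Thus $\mathcal H$ is the graded dual of $\C[x]$.

Let $\mathcal D$ be any commutative differential superalgebra over $\C[\lambda]$. We regard its elements as functions of $z$, with $\pa_z=\pa$. Take
\[
\Omega=\dd z\wedge\dd x_2\wedge\dd x_1,\qquad \vartheta=x_1\dd x_2-x_2\dd x_1 ,
\]
so that $\curl(h\,\dd z)=\pa_1h\,\pa_2-\pa_2h\,\pa_1$. For $q=0,1$, let $\fE^q$ be the space of even elements of $\mathfrak L$ with coefficients in $\mathcal D\otimes\mathcal S^q$. Formula \eqref{eq:pairing} with $I(g\Omega)=\int\oint g$ defines an invariant pairing of $\fE^0$ with $\fE^1$, for which $\dbar$ is skew.

The \emph{radial degree} of a vector field is its eigenvalue under $E=x_1\pa_1+x_2\pa_2$. For an odd field it is this eigenvalue minus one. Brackets and $\dbar$ preserve radial degree. The pairing vanishes unless the radial degrees add up to $-4$. From now on we allow infinite sums whose radial degrees tend to $-\infty$; pairings remain finite sums.

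The backreaction of the branes is the divergence-free Beltrami differential
\[
\mu=\lambda\,\omega\,\pa_z ,
\]
of radial degree $-2$. The functions $x$ and $u=zx-\lambda y$ are killed by $\dbar+\mu$ and satisfy $x_2u_1-x_1u_2=\lambda$. This is how the deformed conifold appears \cite{CG}.

Let $\fh^0\subset\fE^0$ be the kernel of $\dbar$. Let $\fh^1\subset\fE^1$ consist of the fields with coefficients in $\mathcal D\otimes\mathcal H$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item We have $\fE^1=\fh^1\oplus\dbar\fE^0$.
\item Every $\eta\in\fh^0$ is uniquely of the form
\[
\eta=\curl(h\,\dd z+g\,\vartheta)+h_-e_-+h_+e_+,\qquad h,g,h_\pm\in\mathcal D[x],\quad h(0)=0 .
\]
\item An element $w\in\fh^1$ is freely specified by the moments $A[h]=\oint h\,w^z$ with $h(0)=0$, the moments $D[g]=\oint g\,\iota_w\vartheta$, and the analogous moments $B[h]$, $C[h]$ of its $e_+$ and $e_-$ components. The signs of the latter are fixed by
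\[
(\eta\,|\,w)=\int\big(A[h]+D[g]+B[h_-]+C[h_+]\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{eq:hodge} to the odd components and to a potential of the vector field.

(2) The closed form $\iota_\eta\Omega$ has positive $E$-weights. By Cartan's formula it has a unique potential of positive weights killed by $\iota_E$. The holomorphic $1$-forms killed by $\iota_E$ are the forms $h\,\dd z+g\,\vartheta$.

(3) A vector field $w$ with coefficients in $\mathcal D\otimes\mathcal H$ is the same as a $\mathcal D$-valued functional $\alpha\mapsto\oint\iota_w\alpha$ on $\C[x]\dd z\oplus\C[x]\vartheta\oplus\dd\C[x]$. It is divergence-free exactly when
\begin{equation}\label{eq:div}
\oint\iota_w\dd h=\pa\oint h\,w^z\qquad\text{for all }h\in\C[x].
\end{equation}
A curl has $\oint w^z=0$. Conversely, if $w$ is divergence-free and $\oint w^z=0$, then $\iota_w\Omega$ has negative $E$-weights and is exact by Cartan's formula. So the listed moments are free coordinates.
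\end{proof}

For $\xi\in\fE^0$, let $\pr\xi\in\fh^0$ be the unique element with $(\pr\xi\,|\,w)=(\xi\,|\,w)$, where the moments of $w\in\fh^1$ are new differential indeterminates. By Lemma \ref{lem:split}, $\dbar$ maps $\ker\pr$ isomorphically onto $\dbar\fE^0$. The \emph{propagator} $K:\fE^1\to\ker\pr$ is its inverse, extended by zero on $\fh^1$. All these constructions are functorial in $\mathcal D$.

\subsection{The tree-level bracket}

Let $\KS$ be the free differential algebra over $\C[\lambda]$ on the moments $A,B,C,D$. We set $A[1]=\oint\mu^z=\lambda$. Let $w\in\fh^1$ be the tautological field, whose radial degrees are at most $-3$. Lemma \ref{lem:split} identifies test functions with elements $\eta\in\fh^0$. Define
\begin{equation}\label{eq:bracket}
\nabla=\dbar+\ad(\mu+w),\qquad \Lambda\eta=\sum_{k\ge0}\big(-K\ad(\mu+w)\big)^k\eta,\qquad H\eta=\nabla\Lambda\eta .
\end{equation}
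Each radial degree receives finitely many terms. The field $\Lambda\eta$ is the unique solution of
\[
\pr\Lambda\eta=\eta,\qquad \nabla\Lambda\eta\in\fh^1 .
\]
In other words, it is the gauge transformation with prescribed growing part $\eta$ that preserves the gauge condition $w\in\fh^1$.

\begin{theorem}\label{thm:KS}
The operator $H$ makes $\KS$ a vertex Poisson algebra over $\C[\lambda]$.
\end{theorem}

\begin{proof}
Since $\ker\pr$ is orthogonal to $\fh^1$, we have
\[
\pi(\eta,\xi)=(\xi\,|\,\nabla\Lambda\eta)=(\Lambda\xi\,|\,\nabla\Lambda\eta).
\]
This is skew-symmetric because $\nabla$ is skew. When $w$ varies, $\Lambda\eta$ and $\Lambda\xi$ vary within $\ker\pr$, which is orthogonal to $\nabla\Lambda\xi$ and $\nabla\Lambda\eta$. Only the variation of $\nabla$ contributes, and so
\[
\delta_\zeta\pi(\eta,\xi)=(\Lambda\xi\,|\,[H\zeta,\Lambda\eta])=([\Lambda\eta,\Lambda\xi]\,|\,\nabla\Lambda\zeta).
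\]
Since $\nabla$ is a skew derivation and the pairing is invariant, the last expression equals
\[
-(\Lambda\zeta\,|\,\nabla[\Lambda\eta,\Lambda\xi])=-([\Lambda\xi,\Lambda\zeta]\,|\,\nabla\Lambda\eta)-([\Lambda\zeta,\Lambda\eta]\,|\,\nabla\Lambda\xi).
\]
This is \eqref{eq:jacobi}.
\end{proof}

\begin{remark}
We explain why $\KS$ is the tree-level boundary algebra; the proofs do not use this. Reduce the Kodaira--Spencer action, in the form given in \cite[\S3.3]{CP}, along $S^3\subset\C^2$ as in \cite{ZengKK}. The result is a theory on $\C\times\mathbb R_+$ with superfields $\theta$ and $\beta$ valued in $\fE^0$ and $\fE^1$. Its action is
\[
(\theta\,|\,(\dbar_z+\dd_r)\beta)+\tfrac12(\theta\,|\,\dbar\theta+[\mu+\beta,\theta]).
\]
When the non-harmonic modes are integrated out, the only trees are chains of propagators $K$ with insertions of $\mu+w$. They sum to $\frac12\pi(\theta,\theta)$. The effective theory is therefore the Poisson sigma model of \cite{KZ} for $H$, whose classical boundary algebra is $\KS$.
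\end{remark}

\subsection{Basic properties}

\begin{prop}\label{prop:KS}
The algebra $\KS$ has the following properties.
\begin{enumerate}
\item[(P1)] It is freely generated by $A[h]$ with $h(0)=0$ and by $B[h],C[h],D[h]$, equivariantly for the flavor $SL_2$. For $h$ homogeneous of degree $n$, the generators are graded as follows.
\[
\begin{array}{l|cccc}
&A[h]&B[h]&C[h]&D[h]\\ \hline
\text{conformal weight}&\frac n2&\frac n2+1&\frac n2+1&\frac n2+2\\
\text{ghost number}&0&-1&1&0\\
\text{degree}&n+2&n+3&n+3&n+4
\end{array}
\]
With $\deg\lambda=2$ and $\deg\pa=0$, the brackets have degree $-4$.
\item[(P2)] As a differential algebra it is generated by the $A[h]$, $B[h]$, $C[h]$ and $B[g]_{(0)}C[h]$.
\item[(P3)] For $O=A,B,C$ we have $A[x_1^kx_2]_{(0)}O[x_1^n]=-n\,O[x_1^{n+k-1}]$.
\item[(P4)] We have $A[x_1^n]_{(n-1)}A[x_2^n]=n\lambda^n$ for $n\ge1$, and $B[x_1^n]_{(n+1)}C[x_2^n]=\lambda^{n+1}$ for $n\ge0$.
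\item[(P5)] The zero mode of a multiple of $D[1]$ is $\pa$.
\item[(P6)] The specialization $\lambda=1$ is nondegenerate. To obtain $U$ it suffices to shift each $D[h]$ with $h(0)=0$ by a multiple of $\pa^2A[h]$.
\end{enumerate}
\end{prop}

\begin{proof}
(P1) Conformal weight comes from the scaling $(z,x)\mapsto(t^{-2}z,tx)$, which preserves $\Omega$ and $\mu$. The degree of a generator is minus the radial degree of its component of $w$. The bracket has degree $-4$ because the pairing does.

(P2) At $\lambda=0$ we have $\pi_1(\eta,\xi)=([\eta,\xi]\,|\,w)$. For homogeneous $g,h$, write $h\,\dd g=\dd F+G\vartheta$. Then $G$ is a nonzero multiple of the Poisson bracket $\{g,h\}=\pa_1g\,\pa_2h-\pa_2g\,\pa_1h$. Modulo $\lambda$ and products of generators,
\[
B[g]_{(0)}C[h]\equiv\pm D[G]\pm\pa A[F].
\]
Every polynomial is a Poisson bracket, so induction on the degree proves the claim.

(P3) Let $j$ be the flavor charge, with $j(x_1)=\frac12$. Among the generators and their derivatives we have $\Delta-j\ge0$, with equality only for the $A[x_1^m]$. Those of nonzero ghost number have $\Delta-j\ge1$, with equality only for $B[x_1^m]$ and $C[x_1^m]$. So for $O=A$ or $B$, the left side is a polynomial in the undifferentiated $A[x_1^m]$ and $B[x_1^m]$.

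We may therefore compute it when $\mu+w$ lies in the space $\mathfrak n$ of $z$-independent fields $g\pa_z+g'e_+$. Elements of $\mathfrak n$ commute with each other. The field $\eta=\curl(x_1^kx_2\,\dd z)$ normalizes $\mathfrak n$. The propagator preserves $\mathfrak n$, since it respects ghost number and rescaling of $z$. Thus the series for $\Lambda\eta$ stops after two terms, and $H\eta\equiv-[\eta,\mu+w]$ modulo $\dbar\fE^0$. Integrating by parts under $\oint$ gives $\delta_\eta O[g]=O[\eta(g)]$, as claimed. The case $O=C$ is the same.

(P4) Put $w=0$ and $\eta=\curl(p\,x_1^n\dd z)=np\,x_1^{n-1}\pa_2$, with $p\in\mathcal D$. The $k$-th term $\xi_k$ of $\Lambda\eta$ has flavor spin $\frac n2$ and radial degree $n-2-2k$. Vector fields of this spin in $\fh^1$ have radial degree at most $-n-2$. Hence $\dbar\xi_k=-[\mu,\xi_{k-1}]$ for $0<k<n$. On the $\pa_i$ components this reads $\dbar\xi_k^i=-\lambda\omega\,\pa\xi^i_{k-1}$, so
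\[
\xi_k^1=0,\qquad \xi_k^2=n\,(-\lambda y_1)^k\,x_1^{n-1-k}\,\frac{\pa^kp}{k!}.
\]
No holomorphic term can be added, because its spin would be too small. The moment $A[x_2^n]$ of $H_0\eta$ is that of $[\mu,\xi_{n-1}]$. By \eqref{eq:div} and \eqref{eq:moment}, its derivative is
\[
\oint nx_2^{n-1}\,\lambda\omega\,\pa\xi^2_{n-1}=n\lambda^n\frac{\pa^np}{(n-1)!}.
\]
This is the first formula. For $\eta=p\,x_1^ne_-$ the same recursion gives
\[
H_0\eta=\lambda(-\lambda y_1)^n\,\omega\,\frac{\pa^{n+1}p}{n!}\,e_-,
\]
and \eqref{eq:moment} gives the second formula.

(P5) For $\eta=\frac12\curl\vartheta=-\pa_z$ we have $\nabla\eta=\pa w\in\fh^1$. So $\Lambda\eta=\eta$ and $H\eta=\pa w$.

(P6) By flavor symmetry and ghost number, the only two-point functions between generators of different weights pair $A[h]$ with $D[g]$, where $\deg h=\deg g$. By (P4), the stated shift removes them. It remains to see that the shifted $D$ of each spin has a nonzero two-point function. If it did not, $H_0$ would kill an infinite-dimensional space of test functions $\eta$ of that spin with coefficients in $\C[z]$.

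For such $\eta$ and $w=0$, the series $\Lambda\eta$ is finite, because each step lowers the weight under rescaling of $z$ by one. It is a vector field commuting with $\dbar+\mu$. In the coordinates $z,x,u$ we have $\C[z]\otimes\mathcal S^0=\C[z]\otimes\mathcal O(X)$, and the kernel of $\dbar+\mu$ is $\mathcal O(X)$. So $\Lambda\eta$ restricts to a vector field on $X$. This restriction determines $\Lambda\eta$ through its values on $x$ and $u$, and hence determines $\eta$. But each flavor spin has finite multiplicity among vector fields on $X$, a contradiction.
\end{proof}

\section{The global symmetry algebra}\label{sec:wedge}

In this section the base ring $R$ is $\C$ or $\C[\varepsilon]/(\varepsilon^2)$.

\subsection{General construction}

Let $P$ be a nondegenerate vertex Poisson algebra over $R$. On $U_\Delta$, the operator $H_0$ is an invertible matrix times $\pa^{2\Delta-1}$. Its kernel on polynomial test functions is
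\[
\g(P)=\bigoplus_{\Delta\ge1}U_\Delta\otimes\C[z]_{\le2\Delta-2}.
\]
The conformal $\fsl_2$ acts irreducibly on each polynomial factor, with nilpotent generator $f=-\pa_z$. Define bidifferential operators $[\ ,\ ]$ and $(\ ,\ )$ by
\begin{equation}\label{eq:wedge}
\pi_1(\eta,\xi)=\int[\eta,\xi]\cdot w,\qquad \xi\cdot H_0\eta+\eta\cdot H_0\xi=\pa(\eta,\xi).
\end{equation}
On the summand with $2\Delta-2=n$, the second operator is the two-point function times a nonzero multiple of $\sum_k(-1)^k\,\pa^{n-k}p\;\pa^kq$. So it is a perfect $\fsl_2$-invariant pairing on $\g(P)$.

This is the vacuum preserving algebra of \cite{BW,FOT}, called the global symmetry algebra in \cite{CG}. To relate it to the nonlinear terms, we adapt the computation of variational Poisson cohomology by De Sole and Kac \cite{DSK2}.

Introduce variables $\theta^i$ of weight $1-\Delta_i$ and of parity opposite to $w_i$. Let $\mathcal C^p_s$ be the space of formal sums of monomials in the $\pa^nw_i$ and $\pa^n\theta^i$, of weight $s$ and of degree $p$ in $\theta$. These are the skew $p$-linear expressions in test functions with coefficients in $P$. Put $\mathcal F^p=\mathcal C^p_1/\pa\mathcal C^p_0$. A bracket $\pi$ is an element of $\mathcal F^2$, and a weight-preserving vector field $w\mapsto Y(w)$ is an element of $\mathcal F^1$. Let $\delta$ be the odd derivation commuting with $\pa$ such that $\delta w=H_0\theta$ and $\delta\theta=0$.

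\begin{lemma}\label{lem:coh}
The cohomology $H^2(\mathcal F,\delta)$ is concentrated in degree one in $w$. It is isomorphic to the space of $\fsl_2$-invariant skew $3$-forms on $\g(P)$. If $\delta F=\pa T$, the class of $\int F$ corresponds to the restriction of $T|_{w=0}$ to $\g(P)$.
\end{lemma}

\begin{proof}
Both $\delta$ and $\pa$ preserve the number of variables attached to each $U_\Delta$. So all the complexes are products of complexes of finite rank, and we may treat one factor at a time.

The differential $\delta$ is a Koszul differential. On the variables attached to $U_\Delta$, it matches $\pa^nw$ with $\pa^{n+2\Delta-1}\theta$. Hence $H^p(\mathcal C)$ consists of the polynomials of degree $p$ in the $\pa^n\theta$ with $n\le2\Delta-2$. These are the skew $p$-forms on $\g(P)$, and $\pa$ acts on them as the raising operator of $\fsl_2$. In a finite-dimensional representation, this operator maps weight $0$ onto weight $1$, and its kernel in weight $0$ is the space of invariants.

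Apart from constants, $0\to\mathcal C_0\xrightarrow{\pa}\mathcal C_1\to\mathcal F\to0$ is exact. The long exact sequence therefore identifies $H^2(\mathcal F)$ with the invariants in $H^3(\mathcal C_0)$. These have three variables in total, so the corresponding classes in $\mathcal F^2$ are linear in $w$.
\end{proof}

\begin{prop}\label{prop:lift}
\begin{enumerate}
\item The bracket \eqref{eq:wedge} makes $\g(P)$ a Lie superalgebra. The pairing is invariant, and $\fsl_2$ acts by derivations.
\item Let $P'$ be another nondegenerate algebra. Suppose we are given an isometry $U_{1/2}\cong U'_{1/2}$ and an $\fsl_2$-equivariant isometric isomorphism $\g(P)\cong\g(P')$ of Lie superalgebras. These come from an isometry $U\cong U'$, which is the linear part of an isomorphism $P\cong P'$. If the data are equivariant for a reductive group, the isomorphism can be chosen equivariant.
\end{enumerate}
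\end{prop}

\begin{proof}
(1) The constant term of \eqref{eq:jacobi} says $\delta\pi_1=0$, that is,
\[
[\eta,\xi]\cdot H_0\zeta+\text{cyclic}=\pa T(\zeta,\eta,\xi)
\]
for a skew $T$. Take $\eta,\xi\in\g(P)$ and let $\zeta$ be indeterminate. By \eqref{eq:wedge},
\[
\zeta\cdot H_0[\eta,\xi]=\pa\big((\zeta,[\eta,\xi])-T(\zeta,\eta,\xi)\big).
\]
The left side contains no derivative of $\zeta$, so both it and the expression in parentheses vanish. Thus $[\eta,\xi]\in\g(P)$, and $(\zeta,[\eta,\xi])$ is the skew invariant form that represents $\pi_1$ in Lemma \ref{lem:coh}.

Now take the variational derivative of the part of \eqref{eq:jacobi} that is linear in $w$. It expresses the Jacobiator of $[\ ,\ ]$ through terms containing $H_0\eta$, $H_0\xi$ or $H_0\zeta$. These vanish on $\g(P)$.

(2) The multiplicity spaces of $\g(P)$ are the $U_\Delta$ with $\Delta\ge1$, so we obtain an isometry $U\cong U'$. We can then regard $\pi$ and $\pi'$ as brackets on one differential algebra, with $\pi_0=\pi_0'$.

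Suppose they agree in degrees less than $k$, where $k\ge1$. The degree $k-1$ part of \eqref{eq:jacobi} gives $\delta(\pi_k-\pi_k')=0$. This cocycle is exact: for $k\ge2$ by Lemma \ref{lem:coh}, and for $k=1$ because the two $3$-forms agree. A change of generators $w\mapsto w+Y(w)$, with $Y$ of degree $k+1$, leaves the lower degrees fixed and changes $\pi_k$ by $\pm\delta Y$. So we can arrange that $\pi_k=\pi_k'$.

Polynomial degree is bounded in each weight, so these changes converge. Equivariance follows by averaging $Y$ at each step.
\end{proof}

\subsection{Recognizing the deformed conifold}

By (P1), the algebra $\g(\KS|_{\lambda=1})$ is isomorphic to $\fa$ as a graded $\fsl_2\times\fsl_2$-module. This almost determines its bracket. For the planar gauge theory, the next statement recovers the identification of the global symmetry algebra in \cite{CG}.

\begin{prop}\label{prop:recog}
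Let $\g$ be a Lie superalgebra over $R$, graded by ghost number, with a perfect invariant pairing of ghost number zero. Suppose $\fsl_2\times\fsl_2$ acts by skew derivations, with $\g\cong R\otimes\fa$ as a graded module. Suppose that $f$ acts by an inner derivation modulo $\varepsilon$. Then there is an equivariant isomorphism $\g\cong R\otimes\fa$ of graded Lie superalgebras, which multiplies the pairing by a unit.
\end{prop}

\begin{proof}
We use the names of Lemma \ref{lem:a} for the summands of $\g$.

\emph{Step 1: the conformal $\fsl_2$ is inner.} The flavor invariants of $\g^0$ form the subalgebra $\sD_0$. Modulo $\varepsilon$, the image of the equivariant map $\ad:\sD_0\to\mathrm{Der}\,\g$ contains $f$, so it is the conformal $\fsl_2$. The bracket of $\sD_0$ is therefore a unit multiple of the standard one, and there is an equivariant Lie isomorphism $i:R\otimes\fsl_2\to\sD_0$. The map $L\mapsto L-\ad i(L)$ is a representation of $\fsl_2$ that vanishes modulo $\varepsilon$. It vanishes because $\fsl_2$ is perfect. We identify $L$ with $i(L)$.

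\emph{Step 2: the action of $\sA_3$ on $\g^{-1}$.} Let $v_a,v^a$ be dual bases of $\sA_3$. By equivariance there is $t\in R$ with
\begin{equation}\label{eq:t}
\sum_a[[L,v_a],v^a]=tL\qquad\text{for all }L\in\fsl_2 .
\end{equation}
Pairing the left side with $L'$ gives the trace of $L'L$ on $\sA_3$, so $t$ is a unit.

The space $\sA_3$ maps $\sO_m\subset\g^{-1}$ into $\sO_{m+1}\oplus\sO_{m-1}$, and each component is unique up to a scalar. Let $T_m$ be the trace on $\sO_m$ of the part of $\sum_av^av_a$ that passes through $\sO_{m+1}$. It is a fixed multiple of the product of the raising and lowering scalars between $\sO_m$ and $\sO_{m+1}$. Flavor symmetry gives $T_0=0$.

Let $\sum_rL_rL^r$ be the conformal Casimir, with eigenvalue $c_m=m(m+2)/4$ in spin $\frac m2$. On the component of $v\in\sA_3$ from $\sO_m$ to $\sO_{m'}$ we have
\[
2\sum_r[L_r,v]L^r=(c_{m'}-c_m-c_1)\,v .
\]
The tensor $\sum_a[L,v_a]\otimes v^a$ is antisymmetric, so the left side of \eqref{eq:t} acts as $-2\sum_av^a[L,v_a]$. Put $L=L_r$, multiply by $L^r$, sum over $r$ and take the trace on $\sO_m$. This gives
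\[
(m+2)T_{m-1}-mT_m=\tfrac t2\,m(m+2)(m+1)^2\qquad(m\ge1),
\]
and hence
\[
T_m=-\tfrac t4\,m(m+1)(m+2)(m+3).
\]
So all raising and lowering scalars with $m\ge1$ are units.

The same computation applies to $R\otimes\fa$. Units of $R$ have square roots, so we can identify the two copies of $\sA_3$ in such a way that the tensors $t^{-1}\sum v_a\otimes v^a$ agree. We then identify the $\sO_m$ successively so that the raising maps agree. By the formula for $T_m$, the lowering maps agree as well. Thus $\sA_3$ acts on $\g^{-1}\cong R\otimes\mathcal O(X)$ by the standard vector fields.

\emph{Step 3: the remaining brackets.} By Lemma \ref{lem:a}, the action on $\g^{-1}$ maps the subalgebra generated by $\sA_3$ onto $R\otimes\fa^0$. This module has the same finite multiplicities as $\g^0$. So the subalgebra is all of $\g^0$, and the map is an isomorphism.

On $\sA_3$ the pairing of $\g$ is $s$ times the standard one, for a unit $s$. The difference is an invariant form on $\g^0$ whose radical is an ideal containing $\sA_3$, so it is zero. Identify $\g^1$ with $R\otimes\fa^1$ so that its pairing with $\g^{-1}$ is also $s$ times the standard one. Invariance now determines the action of $\g^0$ on $\g^1$ and the bracket $\g^{-1}\times\g^1\to\g^0$.
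\end{proof}

\section{The large $N$ vertex algebra}\label{sec:gauge}

We recall the construction of \cite[\S\S4.3, 5.2]{Zeng}. The matrix fields have contractions $Z_1(z)Z_2(0)\sim\hbar/z$ and $b(z)c(0)\sim\hbar/z$. Products of the rescaled traces $\tau$ span a vertex algebra over $\C[\lambda,d]$ without trace relations, which is commutative modulo $d$. A contraction joining two traces contributes a factor $d$. A contraction splitting a trace contributes $1$, and an empty trace equals $\lambda$.

The BRST operator $Q$ is $d^{-1}$ times the zero mode of the current built from $\tau(bcc)$ and $\tau(c[Z_1,Z_2])$. It satisfies $Q^2=0$. As in \cite{Beem,CG}, we remove the zero mode of the ghost. That is, we use the subalgebra of words in the letters
\[
\pa^kZ_i,\qquad \pa^kb,\qquad \pa^{k+1}c\qquad(k\ge0).
\]
It is stable under $Q$, since the terms with undifferentiated $c$ act by conjugation and cancel in a trace. Let $\mathcal V$ be its cohomology, and let $\PL=\mathcal V/d\mathcal V$, with brackets $d^{-1}u_{(k)}v$.

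\begin{prop}\label{prop:gauge}
The algebra $\mathcal V$ is free over $\C[\lambda,d]$, and its formation commutes with specializing $\lambda$ and $d$. The vertex Poisson algebra $\PL$ has properties \textup{(P1)--(P6)}, with
\[
A[h]=\tau(h(Z)),\qquad B[h]=\tau(b\,h(Z)),\qquad C[h]=\tau(\pa c\,h(Z)).
\]
\end{prop}

\begin{proof}
\emph{Generators.} The list of generators is due to \cite{CG}. We give the argument in the form we need. Write $Q=Q_0+Q_1$ according to the number of contractions. The single contraction $Q_0$ raises the number of letters by one, and the double contraction $Q_1$ lowers it by one. The number of letters defines a filtration that is finite in each weight.

By \cite[\S5.1]{Zeng}, the single traces with differential $Q_0$ form the reduced cyclic complex of $\C[t,\epsilon_1,\epsilon_2]$. For a free graded commutative algebra, the reduced cyclic homology in word length $n\ge1$ is the space of closed $n$-forms \cite[\S5.4]{Loday}. Let $S^n$ be the flavor module of spin $\frac n2$. The closed $n$-forms in $\epsilon_1,\epsilon_2$ alone are $S^n\oplus S^{n-1}$, spanned by $(\dd\epsilon)^n$ and $\dd(\epsilon_1\epsilon_2)(\dd\epsilon)^{n-1}$. By the Poincar\'e lemma in the odd variables, the space of all closed $n$-forms is
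\begin{equation}\label{eq:HC}
\C[t]\otimes\big(S^n\oplus S^{n-1}\oplus\dd t\,S^{n-1}\oplus\dd t\,S^{n-2}\big).
\end{equation}
These four towers have the quantum numbers of $A,B,C,D$ and their derivatives.

We now exhibit cocycles. The traces $\tau(Z_1^n)$, $\tau(bZ_1^n)$ and $\tau(\pa c\,Z_1^n)$ are killed by $Q_0$, by cyclicity. Only the second admits a double contraction, and it is a multiple of
\[
\sum_{i+k=n-1}\big(\tau(\pa Z_1\,Z_1^i)\,\tau(Z_1^k)-\tau(Z_1^i)\,\tau(\pa Z_1\,Z_1^k)\big)=0 .
\]
By flavor symmetry all $A[h],B[h],C[h]$ are closed. Define the generators $D$ of spin $\frac m2$ as the spin $\frac m2$ part of $d^{-1}B[g]_{(0)}C[h]$, where $\deg g=m+1$ and $\deg h=1$. They are closed too.

The map that makes all letters supercommute kills the image of $Q_0$. Under it, the leading term of $d^{-1}B[g]_{(0)}C[h]$ contains $\pm b\,\pa c\,\{g,h\}(Z)$, whereas derivatives of the $A[h]$ contain no ghosts. So the derivatives of $A,B,C,D$ are independent in $Q_0$-cohomology. By \eqref{eq:HC} they form a basis of it.

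Their normally ordered monomials are cocycles that lift a basis of the first page of the spectral sequence. So the spectral sequence degenerates, and these monomials are a basis of $\mathcal V$. The same argument applies after any specialization. Give a trace of $n$ letters degree $n+2$, and put $\deg d=4$. The contraction rules are then homogeneous, which proves (P1) and (P2).

\emph{Brackets.} In (P3) only single contractions of $Z_2$ with $Z_1$ are possible. There are $n$ of them, each with sign $-1$. In (P4) there are $n$ planar full contractions in the first case, each producing $n$ empty traces. In the second case there is one, producing $n+1$ empty traces. The stress tensor is closed \cite[\S4.4]{Zeng} and contains $\tau(b\,\pa c)$. So we may take it as $D[1]$, which gives (P5).

\emph{Nondegeneracy.} Let $\lambda=1$ and $d=0$. The letters span a sum of four irreducible lowest weight modules for the M\"obius $\fsl_2$. The contractions define a nondegenerate contravariant form on this sum. Planar two-point functions pair only cyclic words of equal length $n$. They come from the $n$-th tensor power of this form, with one word reversed, restricted to cyclic invariants. That form is again nondegenerate and contravariant.

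Hence the two-point function is nondegenerate on the quasi-primary single traces of each weight, and quasi-primaries of different weights are orthogonal. It follows that it is nondegenerate on all single traces of each weight. It is invariant under the linear part of $Q$, so it remains nondegenerate on the cohomology of that linear part. By the same spectral sequence, the derivatives of the generators are a basis of this cohomology. After the shift of $D$ by $\pa^2A$, which is possible by (P4), we obtain (P6).
\end{proof}

\section{The duality}\label{sec:dual}

\subsection{The planar limit}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Both algebras have properties (P1)--(P6), and we use the same names for their generators. Uniqueness of $\Phi$ follows from (P2). We first construct $\Phi$ at $\lambda=1$.

\emph{The linear part.} By (P5), $f$ is inner in both global symmetry algebras. Proposition \ref{prop:recog} gives an equivariant isomorphism between them, which multiplies the pairing by a constant. It acts by a scalar on each multiplet of generators. By (P3) with $k=1$ and $n=2$, the scalar on $A[x_1^2]$ is $1$. By (P4) with $n=2$, the isomorphism is then an isometry.

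By (P4) with $n=3$, the scalar on $A[x_1^3]$ is $\pm1$. Composing with the flavor rotation $-1$ if necessary, we make it $1$. The algebra $\fa$ is the orthogonal direct sum of the central ideal $\C e_-\oplus\C e_+$ and a complementary ideal. Rescaling by ghost number separately on these two ideals, we make the scalars on $B[1]$ and $B[x_1]$ equal to $1$. By (P4), the scalars on $C[1]$ and $C[x_1]$ are then $1$ as well. On $U_{1/2}$ we take $A[x_i]\mapsto A[x_i]$, which is an isometry by (P4).

Proposition \ref{prop:lift} now gives an isomorphism $\Phi$ with this linear part, equivariant for flavor and ghost number.

\emph{The dictionary.} Write $a_n=A[x_1^n]$. We have $\Phi(a_1)=a_1$, $\Phi(B[1])=B[1]$ and $\Phi(C[1])=C[1]$, because no products have these quantum numbers. Count $\Delta-j$ as in the proof of (P3). For $y=a_2$, $a_3$, $B[x_1]$ and $C[x_1]$, this shows that $\Phi(y)-y$ lies, respectively, in the span of
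\[
a_1^2;\qquad a_1a_2\text{ and }a_1^3;\qquad a_1B[1];\qquad a_1C[1].
\]
In each case it is divisible by $a_1$.

The derivation $\sigma=-A[x_2]_{(0)}$ commutes with $\Phi$. By (P3) it acts on these generators as $\pa/\pa x_1$, and in particular $\sigma(a_1)=1$. Treating the four cases in order, we find that $\sigma$ kills $\Phi(y)-y$. But $\sigma$ kills no nonzero polynomial divisible by $a_1$, as its lowest power of $a_1$ shows. Hence $\Phi(y)=y$.

By equivariance $\Phi(A[x_1^2x_2])=A[x_1^2x_2]$. Induction on $n$, using (P3) with $k=2$, gives $\Phi(O[x_1^n])=O[x_1^n]$ for all $n$ and for $O=A,B,C$. By equivariance again, $\Phi(O[h])=O[h]$ for all $h$.

\emph{Dependence on $\lambda$.} Modulo $2$, the degree equals twice the conformal weight plus the ghost number. So $\Phi$ preserves the degree modulo $2$. Since $\deg\lambda=2$, inserting powers of $\lambda$ turns $\Phi$ into a degree-preserving isomorphism over $\C[\lambda^{\pm1}]$. It still sends $O[h]$ to $O[h]$, because the degrees in (P1) are the same on both sides.

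By (P2), each of $\KS$ and $\PL$ is the vertex Poisson $\C[\lambda]$-subalgebra of its localization generated by the $A[h],B[h],C[h]$. So $\Phi$ restricts to an isomorphism over $\C[\lambda]$.
\end{proof}

\subsection{All orders in $1/N$}

Let $P=\KS|_{\lambda=1}$, with bracket $\pi$. The precise meaning of a quantization in Theorem \ref{thm:quantum} is as follows.

\begin{definition}
A \emph{formal quantization} of $P$ is a vertex algebra $V$ over $\C[[d]]$, graded by conformal weight and ghost number and carrying a flavor $SL_2$ action. Its weight spaces are free of finite rank. It comes with an equivariant graded identification of $V/dV$ with $P$, under which $d^{-1}u_{(k)}v$ induces the bracket of $P$ for $k\ge0$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
The first statement follows from Theorem \ref{thm:planar} and Proposition \ref{prop:gauge}. For the second, let $V$ and $V'$ be two formal quantizations. Lift the generators equivariantly. Symmetrized normally ordered monomials then identify both algebras with $P[[d]]$, weight by weight and compatibly with $\pa$.

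Suppose that the brackets $d^{-1}u_{(k)}v$ of generators agree modulo $d^n$, where $n\ge1$. All products in a freely generated vertex algebra are computed from the OPE of the generators by the Wick and reordering formulas \cite{DSK1}. So $V$ and $V'$ agree modulo $d^{n+1}$. For $k\ge0$ define
\[
\gamma_k(a,b)=d^{-n-1}\big(a_{(k)}b-a_{(k)}'b\big)\bmod d ,
\]
where the prime denotes the product in $V'$. These operations are sesquilinear and skew-symmetric. The noncommutative Wick formula modulo $d^{n+2}$ shows that they obey the Leibniz rule. The Jacobi identity modulo $d^{n+3}$ shows that $\pi+\varepsilon\gamma$ is a vertex Poisson bracket over $R=\C[\varepsilon]/(\varepsilon^2)$.

This bracket is nondegenerate, after a further shift of $D$ by $\pa^2A$. By Proposition \ref{prop:recog}, its global symmetry algebra is $R\otimes\g(P)$, with the pairing multiplied by a unit. That unit is $1$ modulo $\varepsilon$, as one sees on $\sA_2$. Rescaling $\pi$ has the same effect on the global symmetry algebra. The pairing on $U_{1/2}$ is unique up to isometry. So Proposition \ref{prop:lift} gives an isomorphism
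\[
\pi+\varepsilon\gamma\cong(1+t\varepsilon)\pi\qquad\text{for some }t\in\C .
\]
Composing with an automorphism of $P$, we may assume that it has the form $w\mapsto w+\varepsilon Y(w)$.

Make the corresponding change of generators in $V$, with $d^n$ in place of $\varepsilon$. In $V'$ substitute $d\mapsto d+td^{n+1}$. The brackets of generators now agree modulo $d^{n+1}$. These modifications converge $d$-adically, which proves the theorem.
\end{proof}

Since $\mathcal V$ has central charge $-3N^2$ \cite[\S4.4]{Zeng}, the substitution is determined by the central charge of the quantization.

\subsection{Multi-center geometries}

The isomorphism also identifies states far from the conformal vacuum. Take points $v_1,\dots,v_r\in\C^2$ and numbers $\lambda_i$, and specialize $\lambda=\sum\lambda_i$. In the corresponding Coulomb branch vacuum, $Z_1$ and $Z_2$ are constant commuting matrices whose joint eigenvalue $v_i$ has multiplicity $\lambda_i/\hbar$. In the planar limit this vacuum is a homomorphism $\rho$ to $\C$. It sends the trace of a word $h$ in undifferentiated $Z_1,Z_2$ to $\sum\lambda_ih(v_i)$, and all other traces to zero.

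The map $\rho$ kills the image of $Q_0$ because the letters commute. It kills the image of $Q_1$ because every double contraction leaves a differentiated letter. So $\rho$ is a point of $\PL$. Budzik and Gaiotto \cite{BG} proposed that its dual is the threefold whose Beltrami differential is $\sum\lambda_i\,\omega(x-v_i)\,\pa_z$. The expansion at infinity of each summand is given by
\[
\omega(x-v)=\sum_{n\ge0}(n+1)\langle v,y\rangle^n\omega .
\]

\begin{corollary}
The point $\rho\circ\Phi$ of $\KS$ is the field $\mu+w=\sum_i\lambda_i\,\omega(x-v_i)\,\pa_z$.
\end{corollary}

\begin{proof}
Both points kill derivatives, so by (P2) it suffices to compare them on four kinds of elements. On $A[h]$ both give $\sum\lambda_ih(v_i)$, by \eqref{eq:moment} and Theorem \ref{thm:planar}. On $B[h]$ and $C[h]$ both vanish.

They also both vanish on $B[g]_{(0)}C[h]$. In the gauge theory, every term of this bracket contains a ghost or a differentiated letter. In the bulk, $\nabla(g(x)e_-)=0$ because the Beltrami differential points along $\pa_z$, so $H$ kills this test function.
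\end{proof}

\begin{thebibliography}{99}

\bibitem{BDSK} A. Barakat, A. De Sole and V. G. Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. \textbf{4} (2009), 141--252.

\bibitem{Beem} C. Beem, M. Lemos, P. Liendo, W. Peelaers, L. Rastelli and B. C. van Rees, \emph{Infinite chiral symmetry in four dimensions}, Comm. Math. Phys. \textbf{336} (2015), 1359--1433.

\bibitem{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. \textbf{165} (1994), 311--427.

\bibitem{BM} F. Bonetti and C. Meneghelli, \emph{A universal W-algebra for $\mathcal N=4$ super Yang--Mills}, JHEP \textbf{09} (2026), 021, arXiv:2506.15678.

\bibitem{BR} F. Bonetti and L. Rastelli, \emph{Supersymmetric localization in $AdS_5$ and the protected chiral algebra}, arXiv:1612.06514.

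\bibitem{BW} P. Bowcock and G. M. T. Watts, \emph{On the classification of quantum W-algebras}, Nucl. Phys. B \textbf{379} (1992), 63--95.

\bibitem{BG} K. Budzik and D. Gaiotto, \emph{Twisted holography without conformal symmetry}, arXiv:2211.01419.

\bibitem{Cos} K. Costello, \emph{Holography and Koszul duality: the example of the M2 brane}, arXiv:1705.02500.

\bibitem{CG} K. Costello and D. Gaiotto, \emph{Twisted holography}, JHEP \textbf{01} (2025), 087, arXiv:1812.09257.

\bibitem{CL} K. Costello and S. Li, \emph{Quantization of open-closed BCOV theory, I}, arXiv:1505.06703.

\bibitem{CP} K. Costello and N. M. Paquette, \emph{Twisted supergravity and Koszul duality: a case study in $AdS_3$}, Comm. Math. Phys. \textbf{384} (2021), arXiv:2001.02177.

\bibitem{DSK1} A. De Sole and V. G. Kac, \emph{Freely generated vertex algebras and non-linear Lie conformal algebras}, Comm. Math. Phys. \textbf{254} (2005), 659--694.

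\bibitem{DSK2} A. De Sole and V. G. Kac, \emph{The variational Poisson cohomology}, Jpn. J. Math. \textbf{8} (2013), 1--145.

\bibitem{FHK} G. Faonte, B. Hennion and M. Kapranov, \emph{Higher Kac--Moody algebras and moduli spaces of $G$-bundles}, Adv. Math. \textbf{346} (2019), 389--466.

\bibitem{FOT} L. Feh\'er, L. O'Raifeartaigh and I. Tsutsui, \emph{The vacuum preserving Lie algebra of a classical W-algebra}, arXiv:hep-th/9307190.

\bibitem{GLSZ} D. Gaiotto, A. L\'opez-Raven, H. Silverans and K. Zeng, \emph{Categorical 't Hooft expansion and chiral algebras}, arXiv:2411.00760.

\bibitem{KZ} A. Z. Khan and K. Zeng, \emph{Poisson vertex algebras and three-dimensional gauge theory}, arXiv:2502.13227.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.

\bibitem{ZengKK} K. Zeng, \emph{Twisted holography and celestial holography from boundary chiral algebra}, Comm. Math. Phys. \textbf{405} (2024), arXiv:2302.06693.

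\bibitem{Zeng} K. Zeng, \emph{Large $N$ vertex algebras via Deligne category}, arXiv preprint, March 2025.

\end{thebibliography}

\end{document}
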